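\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\ghat}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp density theorem for regular Gabor frames\\
with well-localized windows}
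\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closed subgroups of the phase space of a locally compact
abelian group that carry a Gabor frame with window in the Feichtinger algebra.
Jakobsen and Lemvig showed that such a subgroup is co-compact, and that its size
is at most one if it is discrete. We prove that every non-discrete co-compact
subgroup carries such a frame, and that a lattice $\Delta$ carries one if and
only if $n(\Delta)(1-\vol\Delta)\ge d$. Here $d$ is the dimension of the
Euclidean factor of the group, and $n(\Delta)^2$ is the index of
$\Delta\cap\Delta^\circ$ in $\Delta$. The window can be chosen smooth and
compactly supported, or else in the Schwartz--Bruhat space and such that the
frame is tight. The criterion for lattices was known for the group $\R^d$.
\end{abstract}

\section{Introduction}

Let $G$ be a second countable locally compact abelian (LCA) group, written
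additively, with dual group $\ghat$ and phase space $P=G\times\ghat$. A point
$\nu=(x,\xi)\in P$ acts on $L^2(G)$ by the time-frequency shift
\[
 \pi(\nu)=E_\xi T_x,\qquad (\pi(\nu)f)(t)=\xi(t)f(t-x).
\]
A closed subgroup $\Delta\subset P$ and a window $g\in L^2(G)$ determine the
regular Gabor system $\cG(g,\Delta)=\{\pi(\nu)g\}_{\nu\in\Delta}$. It is a
\emph{frame} if there are constants $0<A\le B<\infty$ with
\[
 A\|f\|^2\le\int_\Delta|\ip{f}{\pi(\nu)g}|^2\,d\nu\le B\|f\|^2
 \qquad\text{for all }f\in L^2(G),
\]
and it is \emph{tight} if one can take $A=B$.

The density theorem of Jakobsen and Lemvig \cite{JL} says that a frame can exist
only if $\Delta$ is co-compact. If $\Delta$ is also discrete, that is, a
\emph{lattice}, then the measure $\vol\Delta$ of a fundamental domain must be at
most one. We replace these necessary conditions by necessary and sufficient
ones, for windows that are well localized in time and frequency. The standard
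space of such windows is the Feichtinger algebra $S_0(G)$.

Two invariants enter. By the structure theorem \cite[(24.30)]{HR} we have
$G\cong\R^d\times G_0$, where $G_0$ has a compact open subgroup and $d\ge0$ is
determined by $G$. For a lattice $\Delta$ with adjoint $\Delta^\circ$ we put,
following \cite{ETV},
\[
 n(\Delta)=[\Delta:\Delta\cap\Delta^\circ]^{1/2}\in[1,\infty].
\]
Our main result, Theorem~\ref{th:main}, consists of three statements.
\begin{enumerate}[(a)]
\item If $\Delta$ is co-compact and not discrete, then $\cG(g,\Delta)$ is a frame
for some $g\in S_0(G)$.
\item If $\Delta$ is a lattice, then $\cG(g,\Delta)$ is a frame for some
$g\in S_0(G)$ if and only if
\begin{equation}\label{eq:main}
 n(\Delta)\,(1-\vol\Delta)\ge d .
\end{equation}
\item In both cases $g$ can be chosen smooth and compactly supported.
Alternatively, it can be chosen in the Schwartz--Bruhat space and such that the
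frame is tight.
\end{enumerate}
In \eqref{eq:main} we use the convention $\infty\cdot0=0$. Thus the condition
reads $\vol\Delta\le1$ if $d=0$, and $\vol\Delta<1$ if $d\ge1$ and
$n(\Delta)=\infty$.

Let us compare this with earlier work. For lattices and arbitrary windows in
$L^2$, the condition $\vol\Delta\le1$ is sufficient by results of Bekka
\cite{Be} for $\R^d$ and of Enstad \cite{En} for general $G$. For
well-localized windows on $\R^d$, Jakobsen and Luef \cite{JLu} treated lattices
with $n(\Delta)=\infty$, and Enstad, Thiel and Vilalta \cite{ETV} proved that
\eqref{eq:main} is sufficient. De Dios Pont, Liehr and Taylor \cite{DLT} found
lattices with $\vol\Delta<1$ that admit no window in $S_0(\R^d)$. Caragea and
Pfander \cite{CP} then proved that \eqref{eq:main} is necessary; see also
\cite{CKP}. So the case $G=\R^d$ of (b) is known, and it is the closest
predecessor of our theorem. The paper \cite{CP} also studies a finer scale of
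modulation spaces on $\R^d$, which we do not consider.

For general groups, Enstad, Jakobsen, Luef and Omland \cite{EJLO} excluded
$\vol\Delta=1$ when $d\ge1$. When $d=0$ they found windows in $S_0(G)$ for the
lattices $\Lambda\times\Lambda^\perp$. For non-discrete co-compact subgroups it
was known that finitely many windows in $S_0(G)$ suffice \cite{JLu}, and that
one characteristic function suffices for separable subgroups of $\R^{2d}$
\cite[Example~2]{JL}. To our knowledge, (a) is new even for $\R^d$, and (b) is
new for general $G$.

The main difficulty is that the right-hand side of \eqref{eq:main} does not
depend on $G_0$. Take $G=\R^d\times\Z^m$ and $n(\Delta)<\infty$. The frame
property then says that a $p\times q$ matrix function on a space of dimension
$2d+m$ has full rank everywhere, where $q-p$ is the left-hand side of
\eqref{eq:main}. A general position argument gives this only for
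$q-p\ge d+\lfloor m/2\rfloor$. We remove the term $\lfloor m/2\rfloor$ by using
spline windows. For them the translations contribute $d$ complex parameters,
while the modulations only rotate the phases of the spline coefficients. The bad
coefficients lie in an algebraic hypersurface, and a hypersurface always misses
some product of circles centered at the origin.

Sections~\ref{sec:lca} and~\ref{sec:gabor} contain preliminaries and a reduction
to groups $\R^d\times D$ with $D$ finitely generated. Section~\ref{sec:average}
treats non-discrete subgroups and the case $d=0$, and Section~\ref{sec:lattice}
treats lattices for $\R^d\times D$. In Section~\ref{sec:density} we prove the
main theorem and apply it to multi-window super frames and to the adeles.

\section{Harmonic analysis on LCA groups}\label{sec:lca}

We give $P$ the product of a Haar measure on $G$ and its dual measure, and we
give discrete subgroups the counting measure. For $\nu=(x,\xi)$ and
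$\mu=(y,\eta)$ put $\sigma(\nu,\mu)=\xi(y)\overline{\eta(x)}$. Then
\begin{equation}\label{eq:comm}
 \pi(\nu)\pi(\mu)=\overline{\eta(x)}\,\pi(\nu+\mu)
 =\sigma(\nu,\mu)\,\pi(\mu)\pi(\nu).
\end{equation}
The adjoint of a closed subgroup $\Delta$ is
$\Delta^\circ=\{\mu\in P:\sigma(\mu,\nu)=1\text{ for all }\nu\in\Delta\}$.
By Pontryagin duality, $\Delta^{\circ\circ}=\Delta$, the group
$(\Delta_1\cap\Delta_2)^\circ$ is the closure of
$\Delta_1^\circ+\Delta_2^\circ$, and $\sigma$ identifies $P/\Delta^\circ$ with
$\widehat\Delta$. In particular, $\Delta$ is co-compact if and only if
$\Delta^\circ$ is discrete. For lattices, $\vol\Delta\cdot\vol\Delta^\circ=1$.

The next observation appears in \cite{CP} for $G=\R^d$.

\begin{lemma}\label{le:index}
Let $\Delta$ be a lattice. Then $n(\Delta)$ and $n(\Delta^\circ)$ are both finite
or both infinite. If they are finite, then
$n(\Delta)(1-\vol\Delta)=n(\Delta)-n(\Delta^\circ)$.
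\end{lemma}
\begin{proof}
Each index is finite precisely when $Z=\Delta\cap\Delta^\circ$ is a lattice. In
that case $n(\Delta)^2\vol\Delta=\vol Z=n(\Delta^\circ)^2/\vol\Delta$, so
$\vol\Delta=n(\Delta^\circ)/n(\Delta)$.
\end{proof}

We write $G=\R^d\times G_0$ and $P=\R^{2d}\times G_0\times\widehat{G_0}$. We fix
a compact open subgroup $K\subset G_0$ and put $L=K\times K^\perp$. This is a
compact open subgroup of $G_0\times\widehat{G_0}$ of measure one, and it is its
own adjoint there.

The Feichtinger algebra $S_0(G)$ consists of the $f\in L^2(G)$ for which
$\nu\mapsto\ip{f}{\pi(\nu)f}$ is integrable on $P$. We use the following
standard facts; see \cite{Fe} and \cite[Section~2.2]{JLu}. It is a Banach space
on which time-frequency shifts act isometrically, and the shifts of any non-zero
element span a dense subspace. It contains the Schwartz--Bruhat space $\cS(G)$
of \cite{Br}. For every discrete subgroup $\Gamma\subset P$,
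\begin{equation}\label{eq:l1}
 \sum_{\gamma\in\Gamma}|\ip{f}{\pi(\gamma)h}|
 \le C_\Gamma\|f\|_{S_0}\|h\|_{S_0}.
\end{equation}
Our smooth, compactly supported windows belong to the space
\[
 \cE(G)=\operatorname{span}\{\varphi\otimes\pi(\mu)1_K:
 \varphi\in C_c^\infty(\R^d),\ \mu\in G_0\times\widehat{G_0}\}\subset\cS(G).
\]
It is invariant under time-frequency shifts, hence dense in $S_0(G)$.

\section{Gabor systems}\label{sec:gabor}

We rely on two known theorems. References to \cite{JL} use the numbering of the
arXiv version.

\begin{theorem}[{\cite[Theorems 5.1, 5.6, 6.5 and Corollary 6.6]{JL}}]\label{th:JL}
Let $\Delta\subset P$ be a closed subgroup and let $g\in L^2(G)$.
\begin{enumerate}[(i)]
\item If $\cG(g,\Delta)$ is a frame, then $\Delta$ is co-compact. If $\Delta$ is
also discrete, then $\vol\Delta\le1$.
\item If $\Delta$ is co-compact, then $\cG(g,\Delta)$ is a frame if and only if
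$\cG(g,\Delta^\circ)$ is a Riesz sequence. The frame is tight if and only if
this sequence is orthogonal.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{EJLO}}]\label{th:BL}
If $d\ge1$, $\Delta$ is a lattice with $\vol\Delta=1$, and $g\in S_0(G)$, then
$\cG(g,\Delta)$ is not a frame.
\end{theorem}

We call a discrete subgroup $\Gamma\subset P$ \emph{admissible} if
$\cG(g,\Gamma)$ is a Riesz sequence for some $g\in S_0(G)$. By
Theorem~\ref{th:JL}, our task is to find the admissible subgroups.

Let $\ell^1(\Gamma)$ be the twisted convolution algebra of $\Gamma$. It has a
basis of unitaries $u_\gamma$ that multiply like the operators $\pi(\gamma)$. We
write $C^*(\Gamma)$ for its enveloping $C^*$-algebra and $\pi$ for the
representation $u_\gamma\mapsto\pi(\gamma)$. Following Rieffel \cite{Ri}, we put
\[
 [f,h]=[f,h]_\Gamma=\sum_{\gamma\in\Gamma}\ip{f}{\pi(\gamma)h}\,u_\gamma
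 \in\ell^1(\Gamma),\qquad f,h\in S_0(G).
\]
It follows from \eqref{eq:comm} that $[f,h]^*=[h,f]$ and $[\pi(a)f,h]=a[f,h]$
for $a\in\ell^1(\Gamma)$. If $\Gamma$ is a lattice, then the fundamental
identity of Gabor analysis \cite[Section~6.2]{JL} reads
\begin{equation}\label{eq:figa}
 \pi([f,g]_\Gamma)h=(\vol\Gamma)^{-1}\,\pi([h,g]_{\Gamma^\circ})f,
 \qquad f,g,h\in S_0(G).
\end{equation}

Let $\tau_0(a)$ be the coefficient of $u_0$ in $a$. For finitely supported $b$
we have $\|\pi(b)g\|^2=\tau_0(b[g,g]b^*)$. Hence the Gram operator of
$\cG(g,\Gamma)$ is right multiplication by $[g,g]$ on $\ell^2(\Gamma)$. The
regular representation is faithful because $\Gamma$ is amenable. Therefore
\begin{equation}\label{eq:gram}
 \cG(g,\Gamma)\text{ is a Riesz sequence}\iff
 [g,g]\text{ is invertible in }C^*(\Gamma),
\end{equation}
and $\cG(g,\Gamma)$ is orthonormal if and only if $[g,g]=1$.

\subsection{Three lemmas}

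The first lemma makes $[h,h]$ close to the identity by averaging.

\begin{lemma}\label{le:average}
Let $\Gamma\subset P$ be a discrete subgroup, and let $h\in S_0(G)$ with
$\|h\|_2=1$. There are $x_1,\dots,x_N\in P$ such that
\[
 \Big\|\frac1N\sum_{j=1}^N[\pi(x_j)h,\pi(x_j)h]-1\Big\|_{\ell^1}<\frac12 .
\]
The left-hand side depends only on the cosets $x_j+\Gamma^\circ$.
\end{lemma}
\begin{proof}
By \eqref{eq:comm},
\begin{equation}\label{eq:diag}
 \ip{\pi(x)h}{\pi(\gamma)\pi(x)h}=\sigma(x,\gamma)\ip{h}{\pi(\gamma)h}.
\end{equation}
Choose the cosets $x_j+\Gamma^\circ$ independently according to the Haar
probability measure of the compact group $P/\Gamma^\circ$. For $\gamma\ne0$ the
expectation of $|N^{-1}\sum_j\sigma(x_j,\gamma)|^2$ is $1/N$. So the expectation
of the norm in the lemma is at most $N^{-1/2}\|[h,h]\|_{\ell^1}$, which is less
than $1/2$ for large $N$.
\end{proof}

Next we pass to elementary subquotients, as in \cite{Br}. Consider the open
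subgroups
\[
 U=\R^{2d}\times H\times K'^\perp\subset P,
\]
where $K'\subset K\subset H$ are closed subgroups of $G_0$ such that $H/K$ and
$K'^\perp/K^\perp$ are finitely generated. Every compact subset of $P$ lies in
such a $U$. By ``$U$ large'' we mean that $U$ contains a suitable compact set.
The adjoint $U^\circ=\{0\}\times K'\times H^\perp$ is compact, and $U/U^\circ$
is the phase space of
\[
 G_U=\R^d\times H/K'.
\]
The measure on $U/U^\circ$ is the image of the measure on $U$, because both $L$
and $L/U^\circ$ have measure one.

We identify $L^2(G_U)$ with the space of vectors in $L^2(G)$ fixed by
$\pi(U^\circ)$. For $\nu\in U$, the operator $\pi(\nu)$ acts on this space as
the time-frequency shift by $\nu+U^\circ$. For $\nu\notin U$, it maps
$L^2(G_U)$ into a different joint eigenspace of $\pi(U^\circ)$, hence into
$L^2(G_U)^\perp$. Moreover, $\cE(G)$ is the increasing union of the spaces
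$\cE(G_U)$, and $\cS(G_U)\subset\cS(G)$.

The group $H/K'$ is the product of a torus $\T^a$ and a finitely generated
discrete group. Fourier series in $\T^a$ carry $L^2(G_U)$ onto
$L^2(\R^d\times D)$ with $D$ finitely generated. They preserve the spaces $\cE$,
$\cS$ and $S_0$. Up to phase factors they carry time-frequency shifts to
time-frequency shifts, through an isomorphism of the phase spaces that preserves
$\sigma$ and the measure. We may therefore treat $G_U$ as a group of the form
$\R^d\times D$.

For a subgroup $\Delta\subset P$, let $\Delta_U$ be the image of $\Delta\cap U$
in $U/U^\circ$.

\begin{lemma}\label{le:reduce}
Let $\Delta\subset P$ be a closed co-compact subgroup, let
$\Gamma=\Delta^\circ$, and let $U$ be large.
\begin{enumerate}[(i)]
\item The group $\Gamma_U$ is discrete. For $g\in L^2(G_U)$, the system
$\cG(g,\Gamma)$ is a Riesz sequence, or is orthonormal, if and only if
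$\cG(g,\Gamma_U)$ is.
\item If $\Delta$ is a lattice, then $\Delta_U$ is a lattice with adjoint
$\Gamma_U$, and $\vol\Delta_U=\vol\Delta$. Furthermore, $n(\Delta_U)=n(\Delta)$
if $n(\Delta)<\infty$, and $n(\Delta_U)\to\infty$ as $U$ increases otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $\Gamma_U$ is discrete because $U^\circ$ is compact. For large $U$
we have $\Delta+U=P$, and hence $\Gamma\cap U^\circ=\{0\}$. Thus
$\Gamma\cap U\to\Gamma_U$ is bijective. The cosets of $\Gamma\cap U$ split
$\cG(g,\Gamma)$ into mutually orthogonal families. Up to phase factors, each
family is a unitary image of $\cG(g,\Gamma_U)$.

(ii) For large $U$ we also have $\Gamma+U=P$ and $\Delta\cap U^\circ=\{0\}$.
Since $(\Delta\cap U)^\circ=\Gamma+U^\circ$, the adjoint of $\Delta_U$ is
$\Gamma_U$. Since $U/(\Delta\cap U)\cong P/\Delta$, the lattice $\Delta\cap U$
has covolume $\vol\Delta$ in $U$. It maps bijectively onto $\Delta_U$, so Weil's
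formula gives $\vol\Delta_U=\vol\Delta$.

The number $n(\Delta_U)^2$ is the index of the radical of $\sigma$ in
$\Delta\cap U$. This radical contains $\Delta\cap\Gamma\cap U$, so
$n(\Delta_U)\le n(\Delta)$. Conversely, let $\delta_1,\dots,\delta_r\in\Delta$ be
distinct modulo $\Delta\cap\Gamma$. For $i\neq j$ choose $\delta_{ij}\in\Delta$
with $\sigma(\delta_i-\delta_j,\delta_{ij})\ne1$. If $U$ contains all the
$\delta_i$ and $\delta_{ij}$, then $n(\Delta_U)^2\ge r$.
\end{proof}

The third lemma shows that the choice of window class does not matter. The
argument is standard for lattices in $\R^{2d}$.

\begin{lemma}\label{le:windows}
If $\Gamma$ is admissible, then $\cG(g,\Gamma)$ is a Riesz sequence for some
$g\in\cE(G)$, and $\cG(g',\Gamma)$ is orthonormal for some $g'\in\cS(G)$.
\end{lemma}
\begin{proof}
By \eqref{eq:l1} and \eqref{eq:gram}, the windows of Riesz sequences form an open
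subset of $S_0(G)$. This subset therefore contains some $g\in\cE(G)$.

By Lemma~\ref{le:reduce}(i) we may now assume that $G=\R^d\times D$ with $D$
finitely generated. Then $\Gamma$ is finitely generated, and its word length is
comparable, up to additive constants, to the length of the projection to
$\R^{2d}\times D$. Hence $[g,g]$ has rapidly decreasing coefficients. The
elements with this property are the smooth vectors for the dual action of the
compact Lie group $\widehat\Gamma$ on $C^*(\Gamma)$, so they are closed under
holomorphic functional calculus. Thus $b=[g,g]^{-1/2}$ has rapidly decreasing
coefficients. Each Schwartz seminorm of $\pi(\gamma)g$ grows at most
polynomially in $\gamma$, so $g'=\pi(b)g\in\cS(G)$. Finally,
$[g',g']=b[g,g]b=1$.
\end{proof}

\section{Existence by averaging}\label{sec:average}

Both windows in this section are sums $N^{-1/2}\sum_j\pi(x_j)h$. The points
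$x_j$ are well distributed modulo $\Gamma^\circ$ and far apart modulo $\Gamma$.
The idea of moving the pieces of a window apart also occurs in
\cite[Example~2]{JL}.

\begin{theorem}\label{th:nondiscrete}
Every discrete subgroup $\Gamma\subset P$ that is not co-compact is admissible.
\end{theorem}
\begin{proof}
Let $h=\varphi\otimes1_K\in\cE(G)$ with $\|h\|_2=1$, and take $x_1,\dots,x_N$
from Lemma~\ref{le:average}. Put
\[
 \Theta(y)=\sum_{\gamma\in\Gamma}|\ip{h}{\pi(y+\gamma)h}|,\qquad y\in P .
\]
The function $|\ip{h}{\pi(\cdot)h}|$ vanishes outside $\R^{2d}\times L$ and
decreases rapidly in the $\R^{2d}$ variable. Since $\Gamma$ is discrete and $L$
is compact, the number of points of $y+\Gamma$ in a translate of
$[0,1]^{2d}\times L$ is bounded uniformly. Hence there is a symmetric compact
set $Q\subset P$ such that $\Theta(y)<1/(2N)$ whenever $y\notin Q+\Gamma$.

The group $\Gamma^\circ$ is co-compact and $\Gamma$ is not. So no coset of
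$\Gamma^\circ$ is contained in the sum of $\Gamma$ and a compact set. We can
therefore move $x_2,\dots,x_N$ one after the other, each within its coset of
$\Gamma^\circ$, so that $x_j-x_i\notin Q+\Gamma$ for $i\ne j$. Then
\[
 \big\|[\pi(x_i)h,\pi(x_j)h]\big\|_{\ell^1}=\Theta(x_j-x_i)<\frac1{2N},
 \qquad i\ne j .
\]
For $g=N^{-1/2}\sum_j\pi(x_j)h$ we obtain $\|[g,g]-1\|_{\ell^1}<1$. Now apply
\eqref{eq:gram}.
\end{proof}

\begin{theorem}\label{th:d0}
Suppose that $d=0$, and let $\Delta$ be a lattice with $\vol\Delta\le1$. Then
$\cG(g,\Delta^\circ)$ is orthonormal for some $g\in\cE(G)$.
\end{theorem}
\begin{proof}
Put $\Gamma=\Delta^\circ$. The group $P/(\Delta+L)$ is dual to the finite group
$\Gamma\cap L$. Since $L$ has measure one,
\[
 1\le\vol\Gamma=\frac{[P:\Gamma+L]}{|\Gamma\cap L|}
 =\frac{[P:\Gamma+L]}{[P:\Delta+L]} .
\]
Hence each coset of $\Delta+\Gamma+L$ contains at least as many cosets of
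$\Gamma+L$ as of $\Delta+L$. Inside it, every coset of the first kind meets
every coset of the second kind. So there are representatives $x_1,\dots,x_N$ of
$P/(\Delta+L)$ that are distinct modulo $\Gamma+L$.

Let $h=1_K/\|1_K\|_2$, so that $\ip{h}{\pi(\nu)h}=1_L(\nu)$, and put
$g=N^{-1/2}\sum_j\pi(x_j)h$. The cross terms in $\ip{g}{\pi(\gamma)g}$ vanish
for all $\gamma\in\Gamma$. By \eqref{eq:diag},
\[
 \ip{g}{\pi(\gamma)g}=1_L(\gamma)\,\frac1N\sum_{j=1}^N\sigma(x_j,\gamma).
\]
This is $1$ for $\gamma=0$ and $0$ otherwise, because $\sigma(x_j,\cdot)$ runs
through the characters of $\Gamma\cap L$.
\end{proof}

\section{Lattices for the groups $\R^d\times D$}\label{sec:lattice}

In this section $G=\R^d\times D$, where $d\ge1$ and $D$ is a finitely generated
discrete group. We take $K=\{0\}$, so that $\cE(G)=C_c^\infty(G)$. We fix a
lattice $\Delta\subset P$ and put
\[
 \Gamma=\Delta^\circ,\qquad Z=\Delta\cap\Gamma,\qquad
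 q=n(\Delta),\qquad p=n(\Gamma).
\]
In the first three subsections we assume that $q<\infty$.

\subsection{A rank criterion}\label{sec:rank}

We derive a version of the Zibulski--Zeevi criterion \cite{ZZ}. The groups $Z$
and $W=Z^\circ=\Delta+\Gamma$ are lattices. Since
$W/Z=\Delta/Z\oplus\Gamma/Z$, we have $[W:Z]=p^2q^2$.

We first normalize the lattice. The group $Z\cap(\R^{2d}\times\widehat D)$
projects onto a lattice in $\R^{2d}$. The standard symplectic form takes integer
values on this lattice, because $\sigma=1$ on $Z$. Hence some Lagrangian
subspace is spanned by lattice vectors. A symplectic map of $\R^{2d}$ takes this
subspace to $\{0\}\times\R^d$. The corresponding metaplectic operator
\cite[Section~9.4]{Gr}, acting in the $\R^d$ variable, preserves $S_0(G)$. This
change affects neither admissibility nor $p$ and $q$. So we may assume that
$Z_0=Z\cap\ghat$ is a lattice in $\ghat$, which we identify with
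$\{0\}\times\ghat$. Then $\Lambda=Z_0^\perp$ is a lattice in $G$. After a linear
change of variables in $\R^d$ we may also assume that
\begin{equation}\label{eq:normal}
 \Lambda\cap\R^d=\Z^d .
\end{equation}

The groups $W+\ghat$ and $Z+\ghat$ are closed, with adjoints $Z_0$ and
$W\cap\ghat$. Hence the projection of $W$ to $G$ is $\Lambda$, and the
projection $\Lambda_Z$ of $Z$ has annihilator $W\cap\ghat$. It follows that
$[\Lambda:\Lambda_Z]=[W\cap\ghat:Z_0]$. The product of these two indices is
$[W:Z]$, so $[\Lambda:\Lambda_Z]=pq$. Fix a set $\Lambda_0$ of representatives
for $\Lambda/\Lambda_Z$.

The operators $\pi(z)$, $z\in Z$, commute. Since $\T$ is divisible, we can
multiply them by unimodular constants to obtain a representation $\rho$ of $Z$
with $\rho(\xi)=E_\xi$ for $\xi\in Z_0$. The operators $\pi(w)$, $w\in W$, also
act on functions on $\Lambda$, and there $\rho(Z_0)$ acts trivially. Put
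\[
 \cH=\{u:\Lambda\to\C\ :\ \rho(z)u=u\text{ for all }z\in Z\}.
\]
Restriction to $\Lambda_0$ identifies $\cH$ with $\ell^2(\Lambda_0)$. Thus
$\dim\cH=pq$, and the $\pi(w)$ act unitarily on $\cH$. For a finitely supported
function $u$ on $\Lambda$, define
\[
 Ju=\sum_{z\in Z/Z_0}\rho(z)u\in\cH .
\]
The map $J$ commutes with the $\pi(w)$, and it maps the functions supported in
$\Lambda_0$ onto $\cH$. For $f\in\cE(G)$ we write $Jf=J(f|_\Lambda)$.

Let $\gamma_1,\dots,\gamma_{p^2}$ represent $\Gamma/Z$. The operators
$\pi(\gamma_i)$ on $\cH$ span a $*$-algebra. They are eigenvectors for
conjugation by $\pi(\Gamma)$ with distinct characters. So they are linearly
independent, and the center of the algebra consists of the scalars. The algebra
is therefore $M_p(\C)$, and we can identify $\cH$ with the space $\C^{p\times q}$
of matrices so that it acts by left multiplication. In particular, $p$ and $q$
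are integers. The operators $\pi(\delta)$, $\delta\in\Delta$, commute with this
algebra and hence act by right multiplication.

Let $M(f)\in\C^{p\times q}$ be the matrix corresponding to $Jf$. Then
\begin{equation}\label{eq:Winv}
 \rank M(\pi(w)f)=\rank M(f),\qquad w\in W .
\end{equation}

\begin{lemma}\label{le:rank}
Let $g\in\cE(G)$. Then $\cG(g,\Gamma)$ is a Riesz sequence if and only if
$\rank M(\pi(x)g)=p$ for all $x\in P$.
\end{lemma}
\begin{proof}
Let $f,h\in\cE(G)$, and let $\kappa$ be the covolume of $\Lambda$. Poisson
summation over $Z_0$ gives
\[
 \sum_{z\in Z}\ip{\rho(z)f}{h}
 =\kappa\sum_{\lambda\in\Lambda}Jf(\lambda)\overline{h(\lambda)}
 =\kappa\,\ip{Jf}{Jh}_{\cH}.
\]
Up to phase factors, $\cG(g,\Gamma)$ is the family
$\{\rho(z)\pi(\gamma_i)g\}_{z,i}$. Its Gram operator is a convolution operator on
$\ell^2(Z;\C^{p^2})$ with summable kernel. Every character of $Z$ has the form
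$\sigma(\cdot,x)$, and at this character the symbol has entries
\[
 \sum_{z\in Z}\sigma(z,x)\ip{\rho(z)\pi(\gamma_i)g}{\pi(\gamma_j)g}
 =\kappa\,\ip{J\pi(x)\pi(\gamma_i)g}{J\pi(x)\pi(\gamma_j)g}_{\cH}.
\]
The symbol is continuous on the compact group $\widehat Z$. So the Gram operator
is invertible if and only if, for every $x$, the vectors
$\pi(\gamma_i)J\pi(x)g$ are linearly independent. This means that
$A\mapsto AM(\pi(x)g)$ is injective on $M_p(\C)$, that is, $M(\pi(x)g)$ has rank
$p$.
\end{proof}

\subsection{Construction of the window}

\begin{theorem}\label{th:suff}
If $q<\infty$ and $q-p\ge d$, then $\Gamma$ is admissible.
\end{theorem}
\begin{proof}
Let $Y'\subset\{0\}\times D$ be a set of representatives for $D$ modulo the
projection of $\Lambda$. It is finite. Put
\[
 Y_0=Y'+\{0,\tfrac12\}^d,\qquad Y=\Lambda+Y_0,\qquad
 Y_1=\Lambda_0+Y_0+\{0,\tfrac12\}^d .
\]
By \eqref{eq:normal}, $Y$ meets each coset of $\R^d$ in exactly one coset of
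$\frac12\Z^d$. In particular, $G=\Lambda+Y_0+[0,\frac12]^d$, and $Y_1$ is a
finite subset of $Y$.

Choose $\psi\in C_c^\infty(\R)$ that is positive on $(-\frac12,\frac12)$ and zero
elsewhere. Let $\Psi\in\cE(G)$ equal $\prod_j\psi(t_j)$ on $\R^d\times\{0\}$ and
zero elsewhere. For $c\in\C^{Y_1}$, extended by zero to $Y$, put
$g_c=\sum_{y\in Y}c(y)T_y\Psi$. Then
\begin{equation}\label{eq:spline}
 g_c(y+t)=\sum_{\eps\in\{0,1\}^d}c(y+\tfrac\eps2)
 \prod_{j=1}^d\psi(t_j-\tfrac{\eps_j}2),
 \qquad y\in Y,\ t\in[0,\tfrac12]^d .
\end{equation}
We replace the values of $\psi$ by complex parameters. For $y\in Y_0$ and
$a=(a_1,\dots,a_d)$ with $a_j=(a_{j,0},a_{j,1})\in\C^2\setminus\{0\}$, define
\[
 u_{y,a,c}(\lambda)=\sum_{\eps\in\{0,1\}^d}
 a_{1,\eps_1}\cdots a_{d,\eps_d}\;c(\lambda+y+\tfrac\eps2),
 \qquad\lambda\in\Lambda .
\]
Let $M_{y,a}(c)$ be the matrix corresponding to $Ju_{y,a,c}$. It is linear in
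$c$ and in each $a_j$.

\emph{Step 1: The map $c\mapsto M_{y,a}(c)$ is onto $\C^{p\times q}$ for all $y$
and $a$.}
Choose $\eps$ with $a_{1,\eps_1}\cdots a_{d,\eps_d}\ne0$, and let $c$ be
supported in $\Lambda_0+y+\frac\eps2$. By \eqref{eq:normal}, the points of
$\{0,\frac12\}^d$ are distinct modulo $\Lambda$. So only this $\eps$ contributes
to $u_{y,a,c}$, and we obtain every function supported in $\Lambda_0$. These
functions are mapped onto $\cH$ by $J$.

\emph{Step 2: There is a non-zero polynomial $\Phi$ on $\C^{Y_1}$ such that
$\Phi(c)\ne0$ implies $\rank M_{y,a}(c)=p$ for all $y$ and $a$.}
The $p\times q$ matrices of rank less than $p$ form a variety of codimension
$q-p+1$. For $y\in Y_0$, consider the Zariski closed set
\[
 I_y=\{(c,[a])\in\C^{Y_1}\times(\mathbb{CP}^1)^d:\rank M_{y,a}(c)<p\}.
\]
By Step~1, each of its fibers over $(\mathbb{CP}^1)^d$ has dimension
$|Y_1|-(q-p+1)$. Hence
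\[
 \dim_\C I_y\le|Y_1|-(q-p+1)+d<|Y_1| .
\]
The projections of the finitely many sets $I_y$ to $\C^{Y_1}$ therefore lie in a
proper algebraic subset. Take for $\Phi$ a non-zero polynomial vanishing on it.

\emph{Step 3: There is $r\in(0,\infty)^{Y_1}$ such that $\Phi(c)\ne0$ whenever
$|c(y)|=r(y)$ for all $y\in Y_1$.}
This is the familiar fact that the amoeba of a hypersurface has non-empty
complement \cite[Chapter~6]{GKZ}. Choose $s\in\R^{Y_1}$ so that the numbers
$\alpha\cdot s$ are distinct for the exponents $\alpha$ occurring in $\Phi$, and
put $r(y)=R^{s(y)}$. For large $R$, the modulus of one term of $\Phi(c)$ exceeds
the sum of the moduli of all other terms.

\emph{Step 4: The window $g=g_r$ satisfies the condition of
Lemma~\ref{le:rank}.}
The projection of $W$ to $G$ is $\Lambda$. By \eqref{eq:Winv} it is thus enough
to consider $x=(-y-t,\xi)$ with $y\in Y_0$, $t\in[0,\frac12]^d$ and
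$\xi\in\ghat$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put
\[
 c=\xi|_{Y_1}\cdot r,\qquad
 a_j=\big(\psi(t_j),\ \overline{\xi(e_j/2)}\,\psi(t_j-\tfrac12)\big).
\]
Then $a_j\ne0$, and \eqref{eq:spline} gives
\[
 (\pi(x)g)(\lambda)=\xi(\lambda)\,g_r(\lambda+y+t)
 =\overline{\xi(y)}\,u_{y,a,c}(\lambda),\qquad\lambda\in\Lambda .
\]
Hence $M(\pi(x)g)=\overline{\xi(y)}\,M_{y,a}(c)$. Since $|c|=r$, this matrix has
rank $p$ by Steps~2 and~3.
\end{proof}

\subsection{The obstruction}

For $D=\{0\}$ the next result is due to Caragea and Pfander \cite{CP}, building
on the topological obstruction of \cite{DLT}. We compute the same kind of
obstruction on a suitable $2d$-dimensional torus in $P/Z$.

\begin{theorem}\label{th:nec}
If $q<\infty$ and $\Gamma$ is admissible, then $q-p\ge d$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:windows} there is $g\in\cE(G)$ as in Lemma~\ref{le:rank}. Choose
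$z_1,\dots,z_{2d}\in Z\cap(\R^{2d}\times\widehat D)$ whose projections
$v_1,\dots,v_{2d}$ form a basis of $\R^{2d}$. After passing to multiples, their
$\widehat D$-components lie in the identity component of $\widehat D$. This
component is a torus, so each of its points lies on a one-parameter subgroup.
Hence there is a continuous homomorphism
\[
 \phi:\R^{2d}\to\R^{2d}\times\widehat D,\qquad\phi(v)=(v,\vartheta(v)),
\]
with $\phi(v_j)=z_j$ for all $j$. Let $\Pi$ be the lattice generated by the
$v_j$.

The continuous function $m(v)=M(\pi(\phi(v))g)$ has rank $p$ everywhere. Write
$v=(v',v'')\in\R^d\times\R^d$. For $u\in\Pi$ the operator $\pi(\phi(u))$ acts on
$\cH$ as a unimodular scalar $\chi(u)$. So \eqref{eq:comm} gives
\[
 m(v+u)=\chi(u)\,e^{2\pi i\,u'\cdot v''}\,m(v),\qquad u\in\Pi .
\]
Scalar functions with this transformation rule are the sections of a line bundle
$\mathcal L$ over the torus $\R^{2d}/\Pi$. The operator
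$\mathrm d-2\pi i\,v'\cdot\mathrm dv''$ preserves the rule, so it is a connection
on $\mathcal L$. Its curvature is $-2\pi i\,\omega$, where
$\omega=\sum_j\mathrm dv'_j\wedge\mathrm dv''_j$. Thus
$c_1(\mathcal L)=[\omega]$ in real cohomology, and $[\omega]^d\neq0$.

The function $m$ defines a surjective bundle map from the trivial bundle of rank
$q$ onto $\mathcal L^{\oplus p}$. Its kernel has rank $q-p$ and total Chern class
$(1+[\omega])^{-p}$. The $d$-th Chern class of the kernel is therefore
$\binom{-p}{d}[\omega]^d\ne0$, which forces $q-p\ge d$.
\end{proof}

\subsection{Lattices of infinite index}

For $D=\{0\}$, Jakobsen and Luef \cite{JLu} deduced the existence of a window
from the following theorem. We adapt their approach to lattices that may have
torsion. Recall that the noncommutative torus $A_\theta$, for a real
skew-symmetric matrix $\theta$ of any size, is the universal $C^*$-algebra
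generated by unitaries with $U_kU_j=e^{2\pi i\theta_{jk}}U_jU_k$.

\begin{theorem}[{Rieffel \cite[Theorems 6.1 and 7.1]{Ri}}]\label{th:rieffel}
Suppose that $\theta$ has an irrational entry. Then every element of
$K_0(A_\theta)$ with strictly positive canonical trace is the class of a
projection, and projections over $A_\theta$ with the same class are equivalent.
\end{theorem}

In particular, a projection over $A_\theta$ with trace greater than an integer
$r$ has a subprojection equivalent to the $r\times r$ identity matrix.

\begin{theorem}\label{th:irrational}
If $n(\Delta)=\infty$ and $\vol\Delta<1$, then $\Gamma$ is admissible.
\end{theorem}
\begin{proof}
\emph{Step 1: The algebra $C^*(\Gamma)$ is a finite direct sum of matrix algebras
over tori $A_\theta$ as in Theorem~\ref{th:rieffel}.}
The group $\Gamma$ is finitely generated. Let $F$ be maximal among its finite
subgroups on which $\sigma=1$. The elements $u_f$, $f\in F$, span a commutative
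algebra whose minimal projections $e_\chi$ can be indexed by
$\chi\in\widehat F$. Conjugation by $u_\gamma$ translates the index by
$\sigma(\gamma,\cdot)^{\pm1}$. So every orbit has stabilizer
$\Gamma_1=\Gamma\cap F^\circ$ and size $r=[\Gamma:\Gamma_1]$. The sum of the
projections in an orbit is central, and the corresponding summand of
$C^*(\Gamma)$ is $M_r(e_\chi C^*(\Gamma)e_\chi)$. Since $e_\chi u_\gamma e_\chi=0$
for $\gamma\notin\Gamma_1$, we have
$e_\chi C^*(\Gamma)e_\chi=e_\chi C^*(\Gamma_1)$.

By maximality, $F$ is the torsion subgroup of $\Gamma_1$. Thus
$\Gamma_1=F\oplus\Gamma_2$ with $\Gamma_2$ free, and
$e_\chi C^*(\Gamma_1)\cong C^*(\Gamma_2)$ is a noncommutative torus $A_\theta$.
If $\theta$ were rational, then $Z$ would contain a non-zero multiple of
$\Gamma$, because $\Gamma_2$ has finite index. Then $\Gamma/Z$ would be finite,
contrary to Lemma~\ref{le:index}.

\emph{Step 2: A projection of large trace.}
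Lemma~\ref{le:average}, applied to the discrete group $\Delta$, gives
$f_1,\dots,f_N\in S_0(G)$ such that $a=\sum_j[f_j,f_j]_\Delta$ satisfies
$\|a-1\|_{\ell^1}<1$. The binomial series shows that
$a^{-1/2}\in\ell^1(\Delta)$. The functions
$h_j=(\vol\Gamma)^{1/2}\pi(a^{-1/2})f_j\in S_0(G)$ then satisfy
\begin{equation}\label{eq:WR}
 \sum_j[h_j,h_j]_\Delta=\vol\Gamma\cdot1 .
\end{equation}
By \eqref{eq:figa}, $\sum_j\pi([f,h_j]_\Gamma)h_j=f$ for all $f\in S_0(G)$. Hence
$e=([h_i,h_j]_\Gamma)_{i,j}$ is a projection in $M_N(C^*(\Gamma))$.

Let $\tau$ be any tracial state of $C^*(\Gamma)$. By \eqref{eq:comm},
$\tau(u_\gamma)=0$ for $\gamma\notin Z$. Since $Z\subset\Delta$, equation
\eqref{eq:WR} gives
\[
 \sum_j\tau(e_{jj})=\sum_{z\in Z}\tau(u_z)\sum_j\ip{h_j}{\pi(z)h_j}
 =\vol\Gamma>1 .
\]

\emph{Step 3: The window.}
Apply Theorem~\ref{th:rieffel} in each summand from Step~1. We obtain a row $v$
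of length $N$ over $C^*(\Gamma)$ with $vev^*=1$. Approximate $v$ by a row $b$
over $\ell^1(\Gamma)$ so closely that $beb^*$ is invertible. Then
$g=\sum_j\pi(b_j)h_j$ lies in $S_0(G)$, and $[g,g]_\Gamma=beb^*$. Now apply
\eqref{eq:gram}.
\end{proof}

\section{Density results}\label{sec:density}

We return to a general group $G=\R^d\times G_0$.

\begin{theorem}\label{th:main}
For a closed subgroup $\Delta\subset G\times\ghat$, the following statements are
equivalent:
\begin{enumerate}[(i)]
\item $\cG(g,\Delta)$ is a frame for some $g\in S_0(G)$;
\item $\cG(g,\Delta)$ is a frame for some $g\in\cE(G)$;
\item $\cG(g,\Delta)$ is a tight frame for some $g\in\cS(G)$;
\item $\Delta$ is co-compact, and either it is not discrete or it is a lattice
with $n(\Delta)(1-\vol\Delta)\ge d$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:JL}, each statement implies that $\Delta$ is co-compact, so we
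assume this. Then (i) says that $\Gamma=\Delta^\circ$ is admissible, and
Lemma~\ref{le:windows} shows that (i), (ii) and (iii) are equivalent. If
$\Delta$ is not discrete, then $\Gamma$ is not co-compact, and it is admissible
by Theorem~\ref{th:nondiscrete}. From now on let $\Delta$ be a lattice.

Suppose that (ii) holds. For large $U$ we have $g\in\cE(G_U)$, so $\Gamma_U$ is
admissible by Lemma~\ref{le:reduce}. Theorem~\ref{th:JL}, applied to $G_U$, gives
$\vol\Delta=\vol\Delta_U\le1$. This is (iv) if $d=0$. If $d\ge1$, then
Theorem~\ref{th:BL} gives $\vol\Delta<1$, which is (iv) if $n(\Delta)=\infty$.
If $d\ge1$ and $n(\Delta)<\infty$, then $n(\Delta_U)=n(\Delta)$, and (iv) follows
from Theorem~\ref{th:nec} and Lemma~\ref{le:index}.

Suppose that (iv) holds. If $d=0$, we apply Theorem~\ref{th:d0}. If $d\ge1$, then
$\vol\Delta<1$, and Lemma~\ref{le:reduce} gives
$n(\Delta_U)(1-\vol\Delta_U)\ge d$ for large $U$. The group $\Gamma_U$ is then
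admissible, by Theorem~\ref{th:suff} if $n(\Delta_U)$ is finite and by
Theorem~\ref{th:irrational} otherwise. By Lemma~\ref{le:windows} it has a window
in $\cE(G_U)\subset\cE(G)$. By Lemma~\ref{le:reduce}(i) this window also works
for $\Gamma$.
\end{proof}

\begin{remark}
Second countability can be dropped from Theorem~\ref{th:main}. The groups $G_U$
are always second countable. On $G$ itself, we used Theorem~\ref{th:JL} only to
obtain co-compactness and to pass between frames and Riesz sequences for windows
in $S_0(G)$. The proof of co-compactness in \cite{JL} needs only Weil's formula
and the orthogonality relations, which hold on every LCA group. For co-compact
$\Delta$ and $g\in S_0(G)$, the frame operator is a positive multiple of
$\pi([g,g]_{\Delta^\circ})$, by the Poisson formula \cite[Section~2.2]{JLu}.
Finally, $\pi$ is faithful on $C^*(\Delta^\circ)$. Indeed, its kernel is
invariant under the dual action, which is implemented by conjugation with the
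$\pi(x)$. If $a$ lies in the kernel, then averaging $a^*a$ over this action gives
$\tau_0(a^*a)=0$, so $a=0$. The required duality now follows from
\eqref{eq:gram}.
\end{remark}

Enstad \cite{En} proved that every lattice with $\vol\Delta\le1$ carries a Gabor
frame with window in $L^2(G)$. Together with Theorem~\ref{th:main}, this shows
that the necessary conditions of \cite{JL} are also sufficient for general
windows.

\begin{corollary}
A closed subgroup $\Delta\subset P$ carries a Gabor frame with window in $L^2(G)$
if and only if it is co-compact and is either non-discrete or a lattice with
$\vol\Delta\le1$.
\end{corollary}

Since $G$ is arbitrary, Theorem~\ref{th:main} also covers the multi-window super
frames of \cite{JLu}. For lattices in $\R^{2d}$ and $l=1$ the next result is
proved in \cite{CP}.

\begin{corollary}
Let $k,l\ge1$, and let $\Delta\subset P$ be a closed subgroup. There are
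$g_1,\dots,g_k\in S_0(G)^l$ such that
$\{\pi(\nu)g_j\}_{\nu\in\Delta,\,1\le j\le k}$ is a frame for $L^2(G)^l$ if and
only if $\Delta$ is co-compact and is either non-discrete or a lattice with
\[
 n(\Delta)\,(k-l\vol\Delta)\ge d .
\]
\end{corollary}
\begin{proof}
Let $\Z_k$ denote the cyclic group of order $k$. Put $G'=G\times\Z_k\times\Z_l$
and $\Delta'=\Delta\times(\Z_k\times\widehat{\Z_k})\times\{0\}$. We view
functions on $G'$ as $k$-tuples of elements of $L^2(G)^l$. Parseval's identity
on $\Z_k$ gives
\[
 \int_{\Delta'}|\ip{f}{\pi(\nu')g}|^2\,d\nu'
 =k\sum_{i,j=1}^k\int_\Delta|\ip{f_i}{\pi(\nu)g_j}|^2\,d\nu .
\]
So the family in the statement is a frame if and only if $\cG(g,\Delta')$ is. The
group $\Delta'$ is co-compact, or discrete, exactly when $\Delta$ is. For a
lattice we have $\vol\Delta'=(l/k)\vol\Delta$ and $n(\Delta')=k\,n(\Delta)$. Now
apply Theorem~\ref{th:main} to $G'$.
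\end{proof}

For some groups, strict density alone is the right condition.

\begin{corollary}
Suppose that $d=1$, or that $G=\mathbb A_\Q^d$ with $d\ge1$, where $\mathbb A_\Q$
is the group of rational adeles. Then a lattice $\Delta$ carries a Gabor frame
with window in $S_0(G)$ if and only if $\vol\Delta<1$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:main}, only lattices with $\vol\Delta<1$ and
$n(\Delta)<\infty$ need to be considered. For these, the left-hand side of
\eqref{eq:main} is a positive integer, by Lemma~\ref{le:reduce} and
Section~\ref{sec:rank}. This settles the case $d=1$.

Every lattice in the phase space of $\mathbb A_\Q^d$ is isomorphic to $\Q^{2d}$
\cite{EJLO}, and so it has no proper subgroup of finite index. Thus
$n(\Delta)<\infty$ would give $\Delta\subset\Delta^\circ$ and $\vol\Delta\ge1$.
\end{proof}

We close with lattices that lie exactly at the threshold.

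\begin{example}
Let $G=\R^d\times\Z^{2m}$ with $d\ge1$. For $k=(k',k'')\in\Z^m\times\Z^m$ define
the character $\xi_k(l)=(-1)^{k'\cdot l''}$ of $\Z^{2m}$. Put
\[
 \Delta_1=\Z^{2d-1}\times\tfrac12\Z,\qquad
 \Delta_2=\{(k,\xi_k):k\in\Z^{2m}\},\qquad\Delta=\Delta_1\times\Delta_2 .
\]
Then $\vol\Delta_1=\frac12$ and $n(\Delta_1)=2$, while $\vol\Delta_2=1$ and
$n(\Delta_2)=2^m$. Hence $n(\Delta)(1-\vol\Delta)=2^m$, and $\Delta$ carries a
frame with window in $S_0(G)$ if and only if $d\le2^m$. For $d\ge2$ the factor
$\Delta_1$ carries no such frame, so the window is not a tensor product. A
general position argument reaches only $d\le2^m-m$. For instance, the case
$G=\R^4\times\Z^4$ is covered by Theorem~\ref{th:main}, and the corresponding
lattice for $\R^5\times\Z^4$ admits no window in $S_0$.
\end{example}

\end{document}
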